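\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Multilinear oscillatory singular integrals]{Endpoint Estimates for Multilinear Oscillatory Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the real polynomials $P(x,y_1,\dots,y_m)$ for which the factor $e^{iP}$ preserves the weak type estimates of $m$-linear Calder\'on--Zygmund operators, for every choice of exponents $1\le p_1,\dots,p_m\le\infty$ that are not all infinite. If at most one input lies in $L^1$, the estimates hold for all $P$, uniformly in the coefficients and with maximal truncations. This extends the theorems of Ricci and Stein and of Chanillo and Christ. With two or more inputs in $L^1$ the extension is false, already for $P=y_1\cdot y_2$. In that case the estimates hold exactly when the mixed derivatives of $P$ that join two $L^1$ variables are dominated, in an explicit sense, by its other mixed derivatives.
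\end{abstract}

\maketitle

\section{Introduction}

A Calder\'on--Zygmund kernel $K$ on $\R^n$ and a real polynomial $P$ on $\R^n\times\R^n$ give rise to the oscillatory singular integral
\[
T_Pf(x)=\mathrm{p.v.}\int_{\R^n}e^{iP(x,y)}K(x-y)f(y)\,dy .
\]
Ricci and Stein \cite{RS} showed that $T_P$ is bounded on $L^p$, $1<p<\infty$, and Chanillo and Christ \cite{CC} showed that it maps $L^1$ to $L^{1,\infty}$. Both bounds depend on $P$ only through its degree. The weak type estimate was extended to $A_1$ weights by Sato \cite{Sa} and to maximal truncations by Krause and Lacey \cite{KL}.

Our subject is the $m$-linear form of these theorems. For $x\in\R^n$ and $y=(y_1,\dots,y_m)\in\R^{mn}$ put $\rho=\rho(x,y)=(\sum_l|x-y_l|^2)^{1/2}$. An \emph{$m$-linear Calder\'on--Zygmund kernel} is a function on $\{\rho>0\}$ that satisfies, for some $A>0$ and $0<\gamma\le1$,
\begin{equation}\label{eq:kernel}
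|K(x,y)|\le \frac{A}{\rho^{mn}},\qquad
|K((x,y)+h)-K(x,y)|\le \frac{A|h|^\gamma}{\rho^{mn+\gamma}}
\quad\text{if } |h|\le\frac{\rho}{4m},
\end{equation}
and that is the kernel of an operator bounded from $L^{q_1}\times\dots\times L^{q_m}$ to $L^q$ for some $1<q_l<\infty$ with $1/q=\sum_l1/q_l$. The basic examples are the Riesz kernels
\begin{equation}\label{eq:riesz}
K_\mu(x,y)=\frac{(x-y_\mu)\cdot e_1}{\rho^{mn+1}},\qquad 1\le\mu\le m;
\end{equation}
see \cite{GT1}. For a real polynomial $P(x,y)$ and $f=(f_1,\dots,f_m)$ we consider
\[
T_P^*f(x)=\sup_{0<a<b}\bigg|\int_{a<\rho<b}e^{iP(x,y)}K(x,y)f_1(y_1)\cdots f_m(y_m)\,dy\bigg| .
\]

Here is what was known. For $P=0$ the theory goes back to Coifman and Meyer \cite{CM}. Its endpoint estimate $L^1\times\dots\times L^1\to L^{1/m,\infty}$ is due to Kenig and Stein \cite{KS} and to Grafakos and Torres \cite{GT1}, \cite{GT2}. Christ, Li, Tao, and Thiele \cite{CLTT} allowed polynomial phases for homogeneous kernels on the line, including kernels far more singular than \eqref{eq:kernel}, when all inputs lie in $L^{p_l}$ with $p_l>1$. For kernels that lack the regularity in \eqref{eq:kernel}, the case of several $L^1$ inputs has been approached only recently, with opposite outcomes. Honz\'ik \cite{Ho} proved that rough homogeneous kernels can fail to give a weak type estimate. Choudhary and Shrivastava \cite{CS} proved the estimate $L^1\times L^1\to L^{1/2,\infty}$ for the bilinear Bochner--Riesz mean at the critical index, and pointed to the endpoint problem for other oscillatory kernels. To our knowledge it has remained open whether the Chanillo--Christ theorem holds for $m\ge2$.

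In this work we settle that question for every phase and every set of exponents. The answer depends on which variables the phase couples. Oscillation between two variables that both carry $L^1$ functions is harmful: by moving point masses slightly, one can make $e^{iP}$ imitate an arbitrary unimodular function. Oscillation between any other pair of variables produces orthogonality. The main difficulty is to exploit the second effect uniformly in the remaining variables, whose functions may concentrate where the phase degenerates.

The criterion requires some notation. We write $y_0=x$ and let $\nabla_l$ be the gradient in $y_l$. For a cube $Q\subset\R^n$ of side length $\ell(Q)$, distinct $\mu,\nu\in\{0,\dots,m\}$, and $I\subset\{1,\dots,m\}$, set
\[
\Lambda_{\mu\nu}(Q)=\ell(Q)^2\sup_{Q^{m+1}}|\nabla_\mu\nabla_\nu P|,
\]
\[
\Lambda(Q)=\max_{\{\mu,\nu\}}\Lambda_{\mu\nu}(Q),\qquad
\Lambda_I(Q)=\max_{\{\mu,\nu\}\not\subset I}\Lambda_{\mu\nu}(Q),
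\]
and define
\[
\Gamma_I(P)=\sup\{\Lambda(Q):\ \Lambda_I(Q)\le1\}\in[0,\infty].
\]

Our main theorem reads as follows.

\begin{thm}\label{thm:main}
Let $1\le p_1,\dots,p_m\le\infty$, $\frac1p=\frac1{p_1}+\dots+\frac1{p_m}>0$, and $I=\{l:p_l=1\}$. Let $K$ be an $m$-linear Calder\'on--Zygmund kernel and $P$ a real polynomial of degree at most $d$. Then
\begin{align}
\|T_P^*\|_{L^{p_1}\times\dots\times L^{p_m}\to L^{p}}&\lesssim1&&\text{if }I=\emptyset,\label{eq:strong}\\
\|T_P^*\|_{L^{p_1}\times\dots\times L^{p_m}\to L^{p,\infty}}&\lesssim\log(2+\Gamma_I(P))&&\text{if }I\ne\emptyset,\label{eq:weak}
\end{align}
with constants independent of the coefficients of $P$. Conversely, if $\Gamma_I(P)$ exceeds a constant depending on $m,n,d$, then for one of the Riesz kernels $K_\mu$, $\mu\in I$, we have
\begin{equation}\label{eq:lower}
\|T_P^*\|_{L^{p_1}\times\dots\times L^{p_m}\to L^{p,\infty}}\gtrsim\log\log\Gamma_I(P).
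\end{equation}
Thus $T_P^*$ maps $L^{p_1}\times\dots\times L^{p_m}$ to $L^{p,\infty}$ for every $K$ if and only if $\Gamma_I(P)<\infty$.
\end{thm}

\begin{rem}
We record some special cases and comments.
\begin{enumerate}
\item If $I$ has at most one element, then $\Lambda_I=\Lambda$ and $\Gamma_I(P)\le1$. The estimates are then uniform over all polynomials of degree at most $d$.

\item If $I$ contains two indices $\mu\ne\nu$, the weak type estimate fails for $P=y_\mu\cdot y_\nu$. The supremum in $T_P^*$ is not the cause: we prove \eqref{eq:lower} at points where the untruncated integral converges absolutely.

\item Let $n=1$, $m=2$, and $I=\{1,2\}$. Then $\Gamma_I(xy_1y_2)=1$, while $\Gamma_I(xy_1+y_1^2y_2)=\infty$. Also $\Gamma_I(y_1y_2+txy_1)=1/t$ for $0<t\le1$, so there is no uniform bound among the admissible phases.

\item We do not determine the exact growth of the norm between the bounds \eqref{eq:lower} and \eqref{eq:weak}.
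\end{enumerate}
\end{rem}

Constants implicit in $\lesssim$, $\approx$, and $O(\cdot)$ may depend on $m,n,d$, the exponents, and the Calder\'on--Zygmund constants of $K$. The letter $\epsilon$ denotes a positive constant with the same dependence, which may decrease from line to line.

Section \ref{sec:prelim} collects the known results that we use. In Section \ref{sec:main} we derive Theorem \ref{thm:main} from two lemmas, which are proved in Section \ref{sec:lemmas}. In Section \ref{sec:further} we show that for $m=2$ the criterion is necessary for every nonzero homogeneous kernel, and we evaluate it for translation invariant phases.

\section{Preliminaries and quoted results}\label{sec:prelim}

Cubes are half open with sides parallel to the axes, and $\kappa Q$ is the concentric dilate of $Q$. We write $\avg{\varphi}_{r,Q}=(|Q|^{-1}\int_Q|\varphi|^r)^{1/r}$ and $\avg{\varphi}_Q=\avg{\varphi}_{1,Q}$. The Hardy--Littlewood maximal operator is $M$, and $M_r\varphi=M(|\varphi|^r)^{1/r}$.

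The case $P=0$ is covered by the following theorem.

\begin{thm}[\cite{GT2}]\label{thm:GT}
For the exponents in Theorem \ref{thm:main}, $T_0^*$ is bounded from $L^{p_1}\times\dots\times L^{p_m}$ to $L^{p,\infty}$, and to $L^p$ if $I=\emptyset$.
\end{thm}

By H\"older's inequality for strong and weak Lebesgue spaces, the operator $f\mapsto\prod_lMf_l$ has the same bounds.

Let $q$ be a scalar or vector valued polynomial of degree at most $d$, and let $S$ be a cube in its domain. Equivalence of norms in finite dimensions gives
\begin{equation}\label{eq:taylor}
\sup_S|q|\approx\sum_\alpha|\partial^\alpha q(a)|\,\ell(S)^{|\alpha|}\qquad\text{for every }a\in S .
\end{equation}
Consequently, for cubes $S'\subset S$,
\begin{equation}\label{eq:markov}
\ell(S)\sup_S|\nabla q|\lesssim\sup_S|q|\lesssim\Big(\frac{\ell(S)}{\ell(S')}\Big)^{\deg q}\sup_{S'}|q| .
\end{equation}
In particular,
\begin{equation}\label{eq:Lambda}
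\Lambda_{\mu\nu}(Q')\lesssim\Big(\frac{\ell(Q')}{\ell(Q)}\Big)^2\Lambda_{\mu\nu}(Q)\qquad\text{if }Q'\subset9Q .
\end{equation}
Directly from the definition, $\Lambda_{\mu\nu}$ is multiplied by at least $4$ when a dyadic cube is replaced by its parent.

\begin{lem}[{\cite[Propositions 2.1 and 2.2]{SW}}]\label{lem:SW}
Let $q$ and $S$ be as above.
\begin{enumerate}
\item For $\eta>0$ we have $|\{t\in S:|q(t)|<\eta\sup_S|q|\}|\lesssim\eta^{1/d}|S|$.
\item If $q$ is real valued, $|\psi|\le1$, and $|\psi(t)-\psi(t')|\le(|t-t'|/\ell(S))^\gamma$ on $S$, then
\[
\Big|\int_Se^{iq}\psi\Big|\lesssim|S|\,\Big(1+\ell(S)\sup_S|\nabla q|\Big)^{-\gamma/(2d)} .
\]
\end{enumerate}
\end{lem}

In \cite{SW} the second estimate has exponent $1/d$ and $C^1$ amplitudes. The form above follows by mollifying $\psi$ at the scale $\ell(S)(1+\ell(S)\sup_S|\nabla q|)^{-1/(2d)}$.

We need a sublevel set estimate for functions that are spread out only above a certain scale. Fix $1<r\le2$, to be chosen in terms of the exponents. Let $\mathbb E_s$ denote averaging over the dyadic cubes of side $s$. For a dyadic cube $Q$ and $\delta=2^{-k}$, $k\ge0$, put
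\[
[\varphi]_{Q,\delta}=\Big(\frac1{|Q|}\int_{9Q}\big(\mathbb E_{\delta\ell(Q)}|\varphi|\big)^r\Big)^{1/r}.
\]
Then $\avg{\varphi}_{9Q}\lesssim[\varphi]_{Q,\delta}\lesssim\avg{\varphi}_{r,9Q}$.

\begin{lem}\label{lem:thin}
Let $1\le j\le m$, and suppose $[\varphi_l]_{Q,\delta}\le1$ for $1\le l\le j$. Let $q$ be a vector valued polynomial of degree at most $d$ on $\R^{jn}$, and let
$Z=\{z\in(9Q)^j:|q(z)|<\delta\sup_{(9Q)^j}|q|\}$. Then
\[
\int_Z|\varphi_1(z_1)\cdots\varphi_j(z_j)|\,dz\lesssim\delta^\epsilon|Q|^j .
\]
\end{lem}

\begin{proof}
Let $\widetilde Z\subset(9Q)^j$ be the union of the dyadic cubes of side $\delta\ell(Q)$ that meet $Z$. By \eqref{eq:markov} we have $|q|<C\delta\sup_{(9Q)^j}|q|$ on $\widetilde Z$, so $|\widetilde Z|\lesssim\delta^{1/d}|Q|^j$ by Lemma \ref{lem:SW}. The integral over $\widetilde Z$ is unchanged when each $|\varphi_l|$ is replaced by $\mathbb E_{\delta\ell(Q)}|\varphi_l|$. H\"older's inequality now gives the claim with $\epsilon=1/(dr')$.
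\end{proof}

\section{The proof of the main theorem}\label{sec:main}

After a reduction common to both upper bounds, we treat the cases $I=\emptyset$ and $I\ne\emptyset$, and then the converse.

\subsection{Reduction to the oscillatory scales}
We may assume $\Gamma_I(P)<\infty$. If $\Lambda$ vanishes identically, then $P$ is a sum of polynomials in the separate variables $y_0,\dots,y_m$, and Theorem \ref{thm:GT} applies. Otherwise $\Lambda(Q)>0$ for all $Q$, and the maximal dyadic cubes $S$ with $\Lambda(S)\le1$ form a partition $\mathcal S$ of $\R^n$.

Choose a smooth function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For a dyadic cube $Q$ put
\[
K_Q(x,y)=\one_Q(x)K(x,y)\big(\chi(\rho/\ell(Q))-\chi(2\rho/\ell(Q))\big).
\]
This function is supported in $Q\times(3Q)^m$ and is $O(|Q|^{-m})$. Apart from the factor $\one_Q(x)$, it is H\"older continuous of order $\gamma$ with constant $O(|Q|^{-m}\ell(Q)^{-\gamma})$. For $0\le\nu\le m$ and $\varphi=(\varphi_l)_{0\le l\le m,\,l\ne\nu}$ define
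\[
T_Q^\nu\varphi(y_\nu)=\int e^{iP}K_Q\prod_{l\ne\nu}\varphi_l(y_l)\,dy_l,\qquad T_Q=T_Q^0 .
\]
The operators $T_Q^\nu$, $\nu\ge1$, are the transposes of $T_Q$, and
\begin{equation}\label{eq:trivial}
|T_Q^\nu\varphi|\lesssim\one_{3Q}\prod_{l\ne\nu}\avg{\varphi_l}_{3Q}.
\end{equation}
For $x\in S\in\mathcal S$ we have
\begin{equation}\label{eq:split}
K=K\chi(\rho/\ell(S))+\sum_{Q\supsetneq S}K_Q .
\end{equation}

Consider the first term. For $1\le l\le m$ let $P_l^S(y_l)$ be obtained from $P$ by placing all other variables at the center of $S$, and let $\widetilde P=P-\sum_lP_l^S$. On $(3S)^{m+1}$ we have $|\nabla_l\widetilde P|\lesssim\Lambda(3S)/\ell(S)\lesssim1/\ell(S)$ for $l\ge1$. Hence
\[
e^{i\widetilde P(x,y)}\chi(\rho/\ell(S))=e^{i\widetilde P(x,x,\dots,x)}+O(\rho/\ell(S))\qquad(x\in S,\ \rho<\ell(S)),
\]
and the contribution of the first term to $T_P^*f$ on $S$ is at most
\[
T_0^*\big(e^{iP_1^S}f_1\one_{3S},\dots,e^{iP_m^S}f_m\one_{3S}\big)+C\prod_lMf_l .
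\]
The cubes $3S$ have bounded overlap. Indeed, if $3S'$ meets $3S$ and $\ell(S')\le\ell(S)$, then the parent of $S'$ lies in $9S$, and \eqref{eq:Lambda} gives $1\lesssim(\ell(S')/\ell(S))^2$. By H\"older's inequality,
\[
\sum_{S\in\mathcal S}\prod_l\|f_l\one_{3S}\|_{p_l}^p\lesssim\prod_l\|f_l\|_{p_l}^p .
\]
Applying Theorem \ref{thm:GT} on each $S$, we conclude that the first term obeys the required strong or weak estimate with a constant $O(1)$.

In the sum in \eqref{eq:split}, a truncation $a<\rho<b$ keeps a consecutive block of terms intact and cuts $O(1)$ others. A cube $Q\supsetneq S$ with $\Lambda_I(Q)\le1$ satisfies $1<\Lambda(Q)\le\Gamma_I(P)$, so there are $O(\log(2+\Gamma_I(P)))$ such cubes. Each of these terms, and each cut term, is $O(\prod_lMf_l)$. The remaining cubes belong to
\[
\cO=\bigcup_{k\ge0}\cO_k,\qquad
\cO_k=\{Q\text{ dyadic}:\ 2^{5k}<\Lambda_I(Q)\le2^{5(k+1)}\}.
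\]
Each point lies in at most three cubes of $\cO_k$. By Fatou's lemma, it now suffices to bound
\[
G_\cC f=\sup_{s>0}\Big|\sum_{Q\in\cC,\ \ell(Q)\ge s}T_Qf\Big|
\]
uniformly in $P$ and in the finite collection $\cC\subset\cO$.

Put $\Lambda^\nu=\max_{\mu\ne\nu}\Lambda_{\mu\nu}$, so that $\Lambda_I$ is the maximum of $\Lambda^\nu$ over $\nu\in\{0,\dots,m\}\setminus I$. The upper bounds use the oscillation only through the next lemma. We postpone its proof to Section \ref{sec:lemmas}.

\begin{lem}\label{lem:key}
Let $\mu,\nu\in\{0,\dots,m\}$ be distinct and let $\delta=2^{-k}$, $k\ge0$. Let $\mathcal D$ be a finite collection of dyadic cubes with $\Lambda^\nu(Q)\ge\delta^{-5}$. For each $Q\in\mathcal D$ let $\varphi_Q=(\varphi_{Q,l})_{l\ne\nu}$ consist of functions supported in $3Q$, and suppose that
\[
[\varphi_{Q,l}]_{Q,\delta}\lesssim1\quad(l\ne\mu,\nu),\qquad
\Big[\sum_{Q'\in\mathcal D,\ \ell(Q')\le\ell(Q)}|\varphi_{Q',\mu}|\Big]_{Q,\delta}\lesssim1 .
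\]
Then
\[
\Big\|\sum_{Q\in\mathcal D}T_Q^\nu\varphi_Q\Big\|_2^2\lesssim\delta^\epsilon\sum_{Q\in\mathcal D}\|\varphi_{Q,\mu}\|_1 .
\]
\end{lem}

For a single cube it has the following consequence.

\begin{lem}\label{lem:single}
Let $Q\in\cO_k$, and let $\varphi_1,\dots,\varphi_m$ be supported in $3Q$. If $[\varphi_l]_{Q,2^{-k}}\lesssim1$ for $l\in I$ and $\avg{\varphi_l}_{r,3Q}\lesssim1$ for $l\notin I$, then $\avg{T_Q\varphi}_{r',Q}\lesssim2^{-\epsilon k}$.
\end{lem}

\begin{proof}
Let $\varphi_0$ be supported in $Q$ with $\avg{\varphi_0}_{r,Q}\le1$, and choose $\nu\notin I$ with $\Lambda^\nu(Q)=\Lambda_I(Q)$. The function $F=T_Q^\nu((\varphi_l)_{l\ne\nu})$ is $O(1)$ by \eqref{eq:trivial}. Lemma \ref{lem:key}, with $\mathcal D=\{Q\}$ and any $\mu\ne\nu$, gives $\|F\|_2^2\lesssim2^{-\epsilon k}|Q|$. Since $r'\ge2$, it follows that $\avg{F}_{r',3Q}\lesssim2^{-\epsilon k}$. Therefore $|\int\varphi_0T_Q\varphi|=|\int F\varphi_\nu|\lesssim2^{-\epsilon k}|Q|$.
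\end{proof}

\subsection{The first case: $I=\emptyset$}
Choose $r$ with $r<\min_lp_l$ and $r'\ge p$. For $Q\in\cO_k$, Lemma \ref{lem:single} and homogeneity give
\[
\avg{T_Qf}_{p,Q}\lesssim2^{-\epsilon k}\prod_l\avg{f_l}_{r,3Q}\lesssim2^{-\epsilon k}\inf_Q\prod_lM_rf_l .
\]
As the cubes of $\cO_k$ have bounded overlap,
\[
\Big\|\sum_{Q\in\cO_k}|T_Qf|\Big\|_p\lesssim2^{-\epsilon k}\Big\|\prod_lM_rf_l\Big\|_p\lesssim2^{-\epsilon k}\prod_l\|f_l\|_{p_l}.
\]
We sum over $k$ and recall that $\Gamma_\emptyset(P)\le1$. This proves \eqref{eq:strong}.

\subsection{The second case: $I\ne\emptyset$}
Choose $r$ with $r\le p_l$ for all $l\notin I$, and normalize $\|f_l\|_{p_l}=1$ for all $l$. It is enough to prove
\begin{equation}\label{eq:goal}
|\{G_\cC f>C\}|\le C
\end{equation}
for a constant $C=O(1)$. Indeed, we can then apply \eqref{eq:goal} to $P(2^j\cdot)$, $2^{jmn}K(2^j\cdot)$, $2^{jn/p_l}f_l(2^j\cdot)$, and the correspondingly dilated collection. This gives $|\{G_\cC f>C2^{-jn/p}\}|\le C2^{jn}$ for all $j\in\mathbb Z$.

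Let $\cR$ be the family of maximal dyadic cubes $R$ such that $\avg{f_l}_{p_l,R}>1$ for some $l$ with $p_l<\infty$. Then $\sum_{R}|R|\le m$, so $\Omega=\bigcup_R3R$ has measure $O(1)$. We may therefore remove from $\cC$ all cubes contained in $\Omega$. For the remaining $Q\in\cC$, every $R\in\cR$ that meets $3Q$ has $\ell(R)<\ell(Q)$ and lies in $3Q$. Hence
\begin{equation}\label{eq:averages}
\avg{f_l}_{p_l,3Q}\le1\qquad(Q\in\cC,\ 1\le l\le m).
\end{equation}
We shall deduce \eqref{eq:goal} by showing that
\begin{equation}\label{eq:goal2}
\int_EG_\cC f\lesssim1\qquad\text{whenever }|E|=1 .
\end{equation}

\smallskip
\emph{Step 1: decomposition.}
For $l\in I$, $Q\in\cC$, and $k\ge0$, set
\[
b^k_{Q,l}=f_l\one_{3Q}\sum_{R\in\cR,\ \ell(R)=2^{-k}\ell(Q)}\one_R,\qquad
g^k_{Q,l}=f_l\one_{3Q}-\sum_{0\le j<k}b^j_{Q,l}.
\]
For $l\notin I$ set $g^k_{Q,l}=f_l\one_{3Q}$. We use the following observation, valid for $l\in I$ and dyadic $s$:
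\begin{equation}\label{eq:spread}
\begin{gathered}
\text{if $|\varphi|\le|f_l|$ and $\varphi=0$ on every $R\in\cR$ with $\ell(R)>s$,}\\
\text{then $\mathbb E_s|\varphi|\le2^n$.}
\end{gathered}
\end{equation}
Indeed, $\varphi$ vanishes on a dyadic cube of side $s$ that is strictly contained in some $R$. For any other such cube, the average of $|f_l|$ over its parent is at most $1$.

Telescoping gives, for $Q\in\cC\cap\cO_j$,
\begin{equation}\label{eq:telescope}
T_Qf=u_Q+\sum_{0\le k<j}\ \sum_{\mu\in I}t_Q^{k,\mu},
\end{equation}
where $u_Q=T_Q(g^j_{Q,1},\dots,g^j_{Q,m})$ and
\[
t_Q^{k,\mu}=T_Q\big(g^{k+1}_{Q,1},\dots,g^{k+1}_{Q,\mu-1},\,b^k_{Q,\mu},\,g^k_{Q,\mu+1},\dots,g^k_{Q,m}\big).
\]

By \eqref{eq:averages}, \eqref{eq:spread}, and Lemma \ref{lem:single}, we have $\avg{u_Q}_{2,Q}\lesssim2^{-\epsilon j}$. For any fixed $l\in I$, \eqref{eq:trivial} and \eqref{eq:averages} also give $|u_Q|\lesssim\inf_Q\min(1,Mf_l)$. Thus
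\[
\Big\|\sum_{Q\in\cC\cap\cO_j}|u_Q|\Big\|_4^4\lesssim2^{-\epsilon j}\int\min(1,Mf_l)^2\lesssim2^{-\epsilon j},
\]
because $M$ is of weak type $(1,1)$. The terms $u_Q$ therefore contribute $O(1)$ to \eqref{eq:goal2}.

Now fix $k\ge0$ and $\mu\in I$. Write $\delta=2^{-k}$, $t_Q=t_Q^{k,\mu}$, $b_Q=b^k_{Q,\mu}$, and $\cC_k=\cC\cap\bigcup_{j>k}\cO_j$. In view of \eqref{eq:telescope}, it remains to prove
\begin{equation}\label{eq:goal3}
\int_E\,\sup_{s>0}\Big|\sum_{Q\in\cC_k,\ \ell(Q)\ge s}t_Q\Big|\lesssim\delta^\epsilon .
\end{equation}

\smallskip
\emph{Step 2: bounds that ignore the oscillation.}
Put $\beta_Q=\avg{b_Q}_{3Q}$ and $B=\sum_{Q\in\cC_k}\beta_Q\one_{3Q}$. Then $|t_Q|\lesssim\beta_Q\one_Q$. Each $R\in\cR$ occurs in $b_Q$ for at most $3^n$ cubes $Q$, and $\int_R|f_\mu|\le2^n|R|$. So for $h\ge0$,
\[
\int Bh=\sum_{Q\in\cC_k}\|b_Q\|_1\avg{h}_{3Q}\lesssim\sum_{R\in\cR}|R|\inf_RMh\le\int_\Omega Mh .
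\]
By duality,
\begin{equation}\label{eq:B}
\|B\|_s\lesssim_s1\quad(1\le s<\infty),\qquad\sum_{Q\in\cC_k}\|b_Q\|_1=\|B\|_1\lesssim1 .
\end{equation}

\smallskip
\emph{Step 3: sums over subcollections.}
We claim that
\begin{equation}\label{eq:sub}
\int_E\Big|\sum_{Q\in\mathcal D}t_Q\Big|\lesssim\delta^\epsilon\qquad\text{for every }\mathcal D\subset\cC_k .
\end{equation}
After splitting $\mathcal D$ into at most $m+1$ parts, we may assume that $\Lambda^\nu(Q)\ge\delta^{-5}$ on $\mathcal D$ for one index $\nu\in\{0,\dots,m\}\setminus I$. In particular $\nu\ne\mu$.

Choose $h$ with $|h|\le\one_E$ such that the left side of \eqref{eq:sub} equals $\int h\sum_{\mathcal D}t_Q$. Let $\varphi_{Q,0}=h\one_{3Q}$, and let $\varphi_{Q,1},\dots,\varphi_{Q,m}$ be the arguments of $T_Q$ in the definition of $t_Q$. The first hypothesis of Lemma \ref{lem:key} holds by \eqref{eq:averages} and \eqref{eq:spread}. The second also follows from \eqref{eq:spread}, since $\sum_{\ell(Q')\le\ell(Q)}|b_{Q'}|$ is at most $3^n|f_\mu|$ and vanishes on each $R$ with $\ell(R)>\delta\ell(Q)$. By that lemma and \eqref{eq:B},
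\[
F=\sum_{Q\in\mathcal D}T_Q^\nu\big((\varphi_{Q,l})_{l\ne\nu}\big)\qquad\text{satisfies}\qquad\|F\|_2\lesssim\delta^\epsilon .
\]

If $\nu=0$, then $F=\sum_{\mathcal D}t_Q$, and \eqref{eq:sub} follows from the Cauchy--Schwarz inequality. If $\nu\ne0$, the left side of \eqref{eq:sub} equals $\int Ff_\nu$ and is at most $\|F\|_{p_\nu'}$. Here $1\le p_\nu'<\infty$, because $\nu\notin I$. By \eqref{eq:trivial} we have $|F|\lesssim B\cdot M\one_E$, and so
\[
\|F\|_s\lesssim\|B\|_{2s}\|M\one_E\|_{2s}\lesssim_s1\qquad(\tfrac12<s<\infty).
\]
H\"older's inequality between $L^2$ and a suitable $L^s$ gives $\|F\|_{p_\nu'}\lesssim\delta^\epsilon$. This proves \eqref{eq:sub}.

\smallskip
\emph{Step 4: the supremum.}
As in \cite{KL}, a packing estimate, here \eqref{eq:B}, limits the number of truncations that matter. Let $0<\eta\le1$ and set
\[
\sigma(Q)=\sum_{Q'\in\cC_k,\ Q'\supset Q}\beta_{Q'},\qquad
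U_j=\sum_{Q\in\cC_k,\ \sigma(Q)\le j\eta}t_Q .
\]
At a point $x$, a nonzero partial sum in \eqref{eq:goal3} equals $\sum_{Q'\supset Q}t_{Q'}(x)$ for some $Q\in\cC_k$ containing $x$. If $B(x)>1/\eta$, this sum is $O(B(x))=O(\eta B(x)^2)$. Otherwise $j=\lceil\sigma(Q)/\eta\rceil$ is at most $2\eta^{-2}$. The sum $U_j(x)$ then consists of the given partial sum and of terms from smaller cubes whose coefficients $\beta$ add up to at most $\eta$. Hence the integrand in \eqref{eq:goal3} is bounded by a constant multiple of
\[
\eta+\eta B^2+\sum_{0\le j\le2\eta^{-2}}|U_j| .
\]
By \eqref{eq:B} and \eqref{eq:sub}, its integral over $E$ is $O(\eta+\eta^{-2}\delta^\epsilon)$. The choice $\eta=\delta^{\epsilon/3}$ gives \eqref{eq:goal3}, and with it \eqref{eq:weak}.

\subsection{The converse}
Divide $Q_0=[-\frac12,\frac12)^n$ into $N^n$ congruent cubes, which we call \emph{cells}. A bounded function $f\ge0$ is \emph{balanced} if it vanishes outside $Q_0$ and has integral $N^{-n}$ over each cell. An \emph{$N$-pattern} is a function of modulus one on $Q_0\times Q_0$ that is constant on each product of two cells. The next lemma, also proved in Section \ref{sec:lemmas}, says that the phase can imitate any pattern.

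\begin{lem}\label{lem:pattern}
Let $0<\eta<1$, let $N\ge N_0(m,n,d,\eta)$, and suppose $\Gamma_I(P)>\exp(N^{2mn})$. After one translation and one dilation, applied simultaneously to $y_0,\dots,y_m$, there are distinct $\mu,\nu\in I$ and real polynomials $P_0,\dots,P_m$ on $\R^n$ with the following property. For every $N$-pattern $\theta$ there are balanced functions $f_1,\dots,f_m$ such that
\begin{enumerate}
\item $f_l=\one_{Q_0}$ for $l\notin I$;
\item $f_\mu$ is supported in a union of $N^n$ balls of radius $1/(16N)$;
\item whenever $x=y_0\in Q_0$ and $f_1(y_1)\cdots f_m(y_m)\ne0$,
\[
\Big|\exp\Big(iP(x,y)-i\sum_{l=0}^mP_l(y_l)\Big)-\theta(y_\mu,y_\nu)\Big|\le\eta .
\]
\end{enumerate}
\end{lem}

The change of variables does not affect the operator norms for the kernels \eqref{eq:riesz}. We apply the lemma with a pattern $\theta$ that takes the values $\pm1$ and equals $\operatorname{sgn}((y_\nu-y_\mu)\cdot e_1)$ whenever $|(y_\nu-y_\mu)\cdot e_1|>1/N$. Such a pattern is obtained by comparing the centers of the two cells. The functions $\tilde f_l=e^{-iP_l}f_l$ have norm one in $L^{p_l}$.

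Let $X$ be the set of $x\in\frac12Q_0$ at distance at least $1/(16N)$ from the support of $f_\mu$. Then $|X|\ge2^{-n}-4^{-n}$. We claim that, for $x\in X$,
\begin{equation}\label{eq:log}
\int K_\mu\,\theta\prod_lf_l\,dy=c_0\log N+O(1),\qquad
\int|K_\mu|\prod_lf_l\,dy\le C_0\log N,
\end{equation}
where $c_0,C_0>0$ depend only on $m$ and $n$.

Each product $\Pi$ of $m$ cells has mass $|\Pi|$ for the density $\prod_lf_l$. There are $O(1)$ such products within distance $1/N$ of $(x,\dots,x)$. They contribute $O(1)$, since $\rho\ge1/(16N)$ on the support. On a product at distance $s\ge1/N$, the function $\theta$ is constant, $|K_\mu|\le s^{-mn}$, and $K_\mu$ varies by $O(N^{-1}s^{-mn-1})$. This proves the second claim. It also shows that the density can be replaced by $1$ on all these products at a total cost $O(1)$.

At a further cost $O(1)$ we may change the domain to $\{1/N<\rho<1/4\}$. We may also replace $\theta$ by the sign function, because the two differ only in a slab of width $O(1/N)$ through $(x,\dots,x)$. Put $u_l=x-y_l$. By the symmetry $u_\mu\leftrightarrow u_\nu$, the resulting integral is
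\[
\int_{\frac1N<|u|<\frac14}\frac{(u_\mu\cdot e_1)\operatorname{sgn}((u_\mu-u_\nu)\cdot e_1)}{|u|^{mn+1}}\,du
=\frac12\int_{\frac1N<|u|<\frac14}\frac{|(u_\mu-u_\nu)\cdot e_1|}{|u|^{mn+1}}\,du ,
\]
which equals $c_0\log(N/4)$. This proves \eqref{eq:log}.

Take $\eta=\min\{\frac12,c_0/(2C_0)\}$. By (3) and \eqref{eq:log},
\[
\Big|\int e^{iP(x,y)}K_\mu(x,y)\prod_l\tilde f_l(y_l)\,dy\Big|\ge\frac{c_0}2\log N-O(1)\qquad(x\in X).
\]
The integral coincides with one of its truncations, so the norm of $T_P^*$ is $\gtrsim\log N$ for large $N$. If $\Gamma_I(P)<\infty$, we obtain \eqref{eq:lower} by taking the largest admissible $N$. If $\Gamma_I(P)=\infty$, we let $N\to\infty$ along a sequence on which $\mu$ is constant. Theorem \ref{thm:main} thus follows from Lemmas \ref{lem:key} and \ref{lem:pattern}.

\section{Proofs of the two main lemmas}\label{sec:lemmas}

The first proof is an $L^2$ argument of the kind introduced by Fefferman \cite{Fe} and combined with polynomial sublevel sets in \cite{CC}. A bilinear $TT^*$ argument also underlies \cite{CS}. The new point is to compare the gradient of the phase with its value on the diagonal. This produces exceptional sets that are compatible across scales.

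\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $t=y_\nu$ and $a=y_\mu$, let $z$ stand for the other $m-1$ variables, and put $w=(a,z)$. We list the arguments of $P$ and $K_Q$ in the order $(t,a,z)$. Define
\[
\Psi(t,w)=(\nabla_\nu P)(t,w)-(\nabla_\nu P)(t,t,\dots,t).
\]
Since $\nabla_w\Psi=\nabla_w\nabla_\nu P$, it follows from \eqref{eq:markov} that
\begin{equation}\label{eq:Psi}
\sup_{(3Q)^{m+1}}|\Psi|\gtrsim\Lambda^\nu(Q)/\ell(Q).
\end{equation}
Expand $\Psi$ in the variables $(t,z)$ about the point $(a,\dots,a)$:
\[
\Psi(t,a,z)=\sum_{|\alpha|\le d}c_\alpha(a)\big((t,z)-(a,\dots,a)\big)^\alpha .
\]
The $c_\alpha$ are vector valued polynomials that do not depend on any cube. Set
\[
Z_Q=\Big\{a\in3Q:\ |c_\alpha(a)|<\delta\sup_{3Q}|c_\alpha|\ \text{ for some }\alpha\Big\}.
\]
We split each $\varphi_{Q,\mu}$ into its parts on and off $Z_Q$. Both resulting families satisfy the hypotheses. By the triangle inequality it suffices to treat two cases: every $\varphi_{Q,\mu}$ is supported in $Z_Q$, or every $\varphi_{Q,\mu}$ vanishes on $Z_Q$.

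Write $Q'\prec Q$ if $Q'\in\mathcal D$, $\ell(Q')\le\ell(Q)$, and $3Q'$ meets $3Q$. In that case $3Q'\subset9Q$. On expanding the square of the $L^2$ norm, we see that it is enough to prove
\begin{equation}\label{eq:cross}
\sum_{Q'\prec Q}\iint|J_{Q'}(w,w')|\,F_Q(w)F_{Q'}(w')\,dw\,dw'\lesssim\delta^\epsilon\|\varphi_{Q,\mu}\|_1
\end{equation}
for each fixed $Q\in\mathcal D$. Here $w'=(a',z')$, $F_Q(w)=\prod_{l\ne\nu}|\varphi_{Q,l}(y_l)|$, and
\[
J_{Q'}(w,w')=\int e^{i(P(t,w)-P(t,w'))}K_Q(t,w)\overline{K_{Q'}(t,w')}\,dt .
\]

The function $H=\sum_{Q'\prec Q}|\varphi_{Q',\mu}|$ is supported in $9Q$ and satisfies $[H]_{Q,\delta}\lesssim1$. We have the size estimates
\begin{equation}\label{eq:size}
|J_{Q'}|\lesssim|Q|^{-m}|Q'|^{1-m},\qquad
\int F_{Q'}(a',z')\,dz'\lesssim|Q'|^{m-1}|\varphi_{Q',\mu}(a')|,
\end{equation}
and the second one applies to $Q'=Q$ as well. They bound the left side of \eqref{eq:cross} by a constant multiple of
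\begin{equation}\label{eq:crude}
|Q|^{-1}\|H\|_1\|\varphi_{Q,\mu}\|_1\lesssim\|\varphi_{Q,\mu}\|_1 .
\end{equation}
We must gain a factor $\delta^\epsilon$ over this bound.

In the first case, since $3Q'\subset9Q$, the function $H$ is supported in the union over $\alpha$ of the sets $\{|c_\alpha|<\delta\sup_{9Q}|c_\alpha|\}$. Lemma \ref{lem:thin} gives $\|H\|_1\lesssim\delta^\epsilon|Q|$, and \eqref{eq:cross} follows.

In the second case we may assume $a\in3Q\setminus Z_Q$. Then \eqref{eq:taylor} and \eqref{eq:Psi} yield
\begin{equation}\label{eq:regular}
\begin{split}
\omega(a):=\sup_{(t,z)\in(3Q)^m}|\Psi(t,a,z)|
&\approx\sum_\alpha|c_\alpha(a)|\ell(Q)^{|\alpha|}\\
&\ge\delta\sum_\alpha\sup_{3Q}|c_\alpha|\,\ell(Q)^{|\alpha|}
\gtrsim\frac{\delta\Lambda^\nu(Q)}{\ell(Q)} .
\end{split}
\end{equation}
Consider the three conditions
\begin{gather}
\sup_{t\in3Q}|\Psi(t,w)|\ge\delta\,\omega(a),\label{eq:c1}\\
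|\Psi(a',w)|\ge\delta\sup_{t\in3Q}|\Psi(t,w)|,\label{eq:c2}\\
|(\nabla_\nu P)(a',w)-(\nabla_\nu P)(a',a',z')|\ge\delta\,|\Psi(a',w)| .\label{eq:c3}
\end{gather}
For $m=1$ the first and third hold trivially. We check that the region where any one of them fails gains $\delta^\epsilon$ over \eqref{eq:crude}.

(1) Fix $a$, and choose $t_a$ in the closure of $3Q$ with $\sup_{z\in(3Q)^{m-1}}|\Psi(t_a,a,z)|=\omega(a)$. If \eqref{eq:c1} fails, then $z$ lies in the sublevel set of Lemma \ref{lem:thin} for the cube $Q$ and the polynomial $\Psi(t_a,a,\cdot)$. The integration in $z$ gains $\delta^\epsilon$.

(2) Fix $w$. If \eqref{eq:c2} fails, then $a'$ lies in the sublevel set for the cube $Q$ and the polynomial $\Psi(\cdot,w)$. This set does not depend on $Q'$. After integrating in $z'$ and summing over $Q'$, we are left with the integral of $H$ over it, which is $O(\delta^\epsilon|Q|)$.

(3) Fix $w$, $Q'$, and $a'\in3Q'$. The vector on the left of \eqref{eq:c3} is a polynomial in $z'$, and its value at $z'=(a',\dots,a')$ is $\Psi(a',w)$. If \eqref{eq:c3} fails, then $z'$ lies in the sublevel set for this polynomial and the cube $Q'$. The integration in $z'$ gains $\delta^\epsilon$.

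Finally, suppose that all three conditions hold, and let $q(t)=P(t,w)-P(t,w')$. By \eqref{eq:regular}--\eqref{eq:c3} and \eqref{eq:Lambda},
\[
\ell(Q')|\nabla q(a')|\gtrsim\delta^4\frac{\ell(Q')}{\ell(Q)}\Lambda^\nu(Q)\gtrsim\delta^4\Lambda^\nu(Q')\ge\delta^{-1}.
\]
Since $a'\in3Q'$, \eqref{eq:markov} gives $\ell(Q')\sup_{Q'}|\nabla q|\gtrsim\delta^{-1}$. If $\nu\ne0$, the integral $J_{Q'}$ extends over $3Q'$. If $\nu=0$, it extends over $Q\cap Q'$, which is $Q'$ or empty. On that cube its amplitude is $O(|Q|^{-m}|Q'|^{-m})$, with H\"older constant $O(|Q|^{-m}|Q'|^{-m}\ell(Q')^{-\gamma})$. Lemma \ref{lem:SW} improves the first bound in \eqref{eq:size} by the factor $\delta^{\gamma/(2d)}$. This establishes \eqref{eq:cross}.
\end{proof}

The second proof is a quantitative equidistribution argument. It uses a peaking trigonometric polynomial, as in the classical proofs of Kronecker's theorem. An arithmetic construction is also behind the counterexample for rough kernels in \cite{Ho}.

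\begin{proof}[Proof of Lemma \ref{lem:pattern}]
Choose a cube with $\Lambda_I\le1$ and $\Lambda>\exp(N^{2mn})$, and change variables so that it becomes $Q_0$. For $J\subset\{0,\dots,m\}$ let $P^J$ be the sum of those monomials of $P$ that involve each $y_l$, $l\in J$, and no other $y_l$. For $|J|\ge2$ let $n_J(s)$ be the largest modulus of a coefficient of $P^J(s\,\cdot)$. By \eqref{eq:taylor}, $\Lambda_{\mu\nu}(Q_0)\approx\max_{J\supset\{\mu,\nu\}}n_J(1)$. Hence
\begin{equation}\label{eq:nJ}
n_J(1)\lesssim1\quad\text{if }J\not\subset I,\qquad\max_Jn_J(1)\gtrsim\exp(N^{2mn}).
\end{equation}
Moreover, $\tau^dn_J(s)\le n_J(\tau s)\le\tau^2n_J(s)$ for $0<\tau\le1$.

We first pass to a scale at which each $P^J$ is either very large or negligible. Define $D$ by $D^{2^{m+1}d+2}=\exp(N^{2mn})$. For each $J$, at most one of the numbers $n_J(D^{-k})$, $1\le k\le2^{m+1}$, lies in $(D^{-1},D)$. There are fewer than $2^{m+1}$ sets $J$ with $|J|\ge2$, so for some $k$ none of these numbers does. Replace $P$ by $P(D^{-k}\cdot)$. Each such $J$ is now either \emph{large}, with $n_J(1)\ge D$, or \emph{small}, with $n_J(1)\le D^{-1}$. By \eqref{eq:nJ}, if $N$ is large enough, there is a large set $J_0$ and every large set is contained in $I$. Fix distinct $\mu,\nu\in J_0$. Put $P_l=P^{\{l\}}$ for $l\ge1$ and $P_0=P^{\{0\}}+P^\emptyset$.

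For $l\in I$ and each cell $\omega$, choose a point $a_{l,\omega}\in\omega$ uniformly at random, all choices being independent. Let $\mathcal A$ be the set of pairs $\alpha=(J,(\omega_l)_{l\in J})$, where $J$ is large and the $\omega_l$ are cells. Its cardinality $V$ satisfies $N^{2n}\le V\le2^mN^{mn}$. Put
\[
\xi_\alpha=P^J\big((a_{l,\omega_l})_{l\in J}\big).
\]
Writing $\mathbf E$ for expectation, we claim that
\begin{equation}\label{eq:weyl}
\big|\mathbf E\,e^{i\kappa\cdot\xi}\big|\lesssim(DN^{-d})^{-1/(2d)}\qquad\text{for all }\kappa\in\mathbb Z^{\mathcal A}\setminus\{0\}.
\end{equation}
Among the $\alpha=(J,(\omega_l))$ with $\kappa_\alpha\ne0$, choose one with $|J|$ maximal. Freeze all points except $a_{l,\omega_l}$, $l\in J$. Then $\kappa\cdot\xi$ is a polynomial $q$ in these $|J|$ points. By maximality, the monomials that involve all of them come only from $\kappa_\alpha\xi_\alpha$. So $q$ has a nonconstant monomial whose coefficient has modulus at least $D$. By \eqref{eq:taylor} and \eqref{eq:markov}, $N^{-1}\sup|\nabla q|\gtrsim DN^{-d}$ on the cube $\prod_{l\in J}\omega_l$. Lemma \ref{lem:SW}, with $\psi=1$ and $\gamma=1$, gives \eqref{eq:weyl}.

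Given the pattern $\theta$, choose real numbers $\tau_\alpha$ as follows. If $J=J_0$, let $e^{i\tau_\alpha}$ be the value of $\theta$ on $\omega_\mu\times\omega_\nu$. Otherwise let $\tau_\alpha=0$. With $L=V^2$, consider
\[
W=\prod_{\alpha\in\mathcal A}\cos^{2L}\Big(\frac{\xi_\alpha-\tau_\alpha}2\Big).
\]
This is a trigonometric polynomial in $\xi$. The moduli of its coefficients add up to $1$, and its constant term is $\big(4^{-L}\binom{2L}{L}\big)^V\ge(2L+1)^{-V}$. We have $V\log(2L+1)=O(N^{mn}\log N)$, whereas $\log D\approx N^{2mn}$. Put $\eta'=2^{-m-1}\eta$. For large $N$, \eqref{eq:weyl} gives
\[
\mathbf E\,W\ge\tfrac12(2L+1)^{-V}>\cos^{2L}(\eta'/2),
\]
the last inequality because $V\log(2L+1)=o(L)$.

Thus $W>\cos^{2L}(\eta'/2)$ for some choice of points $a_{l,\omega}$ in the interiors of their cells. For this choice, every $\xi_\alpha-\tau_\alpha$ is at distance less than $\eta'$ from $2\pi\mathbb Z$. By continuity, this remains true when each $a_{l,\omega}$ varies in a sufficiently small ball $B_{l,\omega}\subset\omega$, whose radius we take to be at most $1/(16N)$. Set
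\[
f_l=N^{-n}\sum_\omega|B_{l,\omega}|^{-1}\one_{B_{l,\omega}}\quad(l\in I),\qquad f_l=\one_{Q_0}\quad(l\notin I).
\]
Properties (1) and (2) are clear. In (3), the phase is $\sum_{|J|\ge2}P^J$. The large sets produce $\theta(y_\mu,y_\nu)$ with an error of at most $2^m\eta'=\eta/2$. The small sets contribute $O(1/D)$, which is at most $\eta/2$ for large $N$.
\end{proof}

\section{Homogeneous kernels and translation invariant phases}\label{sec:further}

We now look more closely at the case in which every input lies in $L^1$. For bilinear operators, the Riesz kernels play no special role in the necessity of the criterion.

\begin{thm}\label{thm:homog}
Let $m=2$ and $K(x,y)=k(x-y_1,x-y_2)$, where $k\not\equiv0$ is homogeneous of degree $-2n$, and is Lipschitz with mean zero on $S^{2n-1}$. Then $T_P^*$ maps $L^1\times L^1$ to $L^{1/2,\infty}$ if and only if $\Gamma_{\{1,2\}}(P)<\infty$. When this condition fails, even the individual truncations are not uniformly bounded.
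\end{thm}

\begin{proof}
Such a $K$ is a bilinear Calder\'on--Zygmund kernel \cite{GT1}, so the condition is sufficient by Theorem \ref{thm:main}. Suppose that $\Gamma_{\{1,2\}}(P)=\infty$ and that all truncations have norm at most $C_1$. This bound survives the change of variables in Lemma \ref{lem:pattern}. For $0<a<b$ put
\[
U\theta(x)=\int_{Q_0^2\cap\{a<\rho<b\}}K(x,y)\theta(y)\,dy .
\]

Let $\theta$ be an $N_1$-pattern. Apply Lemma \ref{lem:pattern} with $\eta\to0$ and with $N\to\infty$ through multiples of $N_1$. For fixed $x\in Q_0$, the function $K\theta\one_{\{a<\rho<b\}}$ is Riemann integrable on $Q_0^2$, so its integral against $f_1(y_1)f_2(y_2)$ tends to $U\theta(x)$. Property (3) and Fatou's lemma give $\|U\theta\|_{L^{1/2,\infty}(Q_0)}\le C_1$. Every continuous function $\theta$ on $\R^{2n}$ with $|\theta|\le1$ is, on $Q_0^2$, a uniform limit of averages of two patterns. For such $\theta$ we conclude that
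\begin{equation}\label{eq:U}
\|U\theta\|_{L^{1/2,\infty}(Q_0)}\lesssim C_1,
\end{equation}
uniformly in $a$ and $b$.

The function $k$ is nonzero at some point with $u_1\ne u_2$. Hence there is a continuous $\phi$ with $|\phi|\le1$, supported in a shell $\{s<|v|<2s\}$, for which the integrable function $u_1\mapsto\int k(u_1,u_1-v)\phi(v)\,dv$ is not identically zero. So, for some $\xi\in\R^n$,
\[
c=\iint k(u_1,u_2)\phi(u_1-u_2)e^{-i\xi\cdot u_1}\,du_1\,du_2\ne0 .
\]
Let $c_j$ be the same integral restricted to $|u|<2^{j-2}$, and choose $j_0$ with $|c_j|\ge|c|/2$ for $j>j_0$. For any choice of signs, the function
\[
\theta(y)=\sum_{j=j_0+1}^{j_0+L}\pm e^{i2^j\xi\cdot y_1}\phi(2^j(y_2-y_1))
\]
is bounded by $1$, because its terms have disjoint supports. With $b=\frac14$ and $a$ sufficiently small, homogeneity gives
\[
U\theta(x)=\sum_{j=j_0+1}^{j_0+L}\pm c_je^{i2^j\xi\cdot x}\qquad(x\in\tfrac12Q_0).
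\]
By the Paley--Zygmund inequality and Fubini's theorem, some choice of signs makes $|U\theta|\gtrsim|c|\sqrt L$ on a set of measure $\gtrsim1$. For large $L$ this contradicts \eqref{eq:U}.
\end{proof}

For operators of convolution type the criterion is algebraic.

\begin{prop}
Let $I=\{1,\dots,m\}$ and $P(x,y)=\Phi(x-y_1,\dots,x-y_m)$. Then $\Gamma_I(P)=\infty$ if and only if
\begin{equation}\label{eq:Phi}
\Phi(u)=\xi\cdot u_1+\Phi_0(u_2-u_1,\dots,u_m-u_1)
\end{equation}
for some $\xi\in\R^n$ and some polynomial $\Phi_0$ of degree at least two.
\end{prop}

\begin{proof}
Here $\Lambda(Q)$ and $\Lambda_I(Q)$ are nondecreasing functions of $\ell(Q)$ alone, and each is either identically zero or unbounded. So $\Gamma_I(P)=\infty$ exactly when $\Lambda_I\equiv0$ and $\Lambda\not\equiv0$.

The condition $\Lambda_I\equiv0$ says that $\nabla_0P$ is independent of $y$, that is, $\sum_l\nabla_{u_l}\Phi$ is a constant $\xi$. This is equivalent to \eqref{eq:Phi} with some polynomial $\Phi_0$. Translation invariance gives $\nabla_l\nabla_lP=-\sum_{j\ne l}\nabla_l\nabla_jP$. Hence $\Lambda\equiv0$ holds exactly when $P$ is affine, which under \eqref{eq:Phi} means that $\Phi_0$ is affine.
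\end{proof}

For example, for every kernel in Theorem \ref{thm:homog}, the estimate $L^1\times L^1\to L^{1/2,\infty}$ holds with $\Phi=|u_1|^2+|u_2|^2$ and with $\Phi=|u_1+u_2|^2$, and it fails with $\Phi=|u_1-u_2|^2$.

\end{document}
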